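# Sharp eigenfunction estimates for Feynman–Kac semigroups of Lévy processes with light tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to multiplicative constants, the ground states of Feynman–Kac semigroups with confining potentials for symmetric Lévy processes without the direct jump property. For superexponentially decaying or compactly supported Lévy measures, we prove that the ground state is comparable to $J^{-1/2}e^{-\rho}$, where $\rho$ is a Finsler distance of Agmon type and $J$ is the Jacobian of its geodesic flow. We also obtain upper bounds on all other eigenfunctions. Neither the process nor the potential has to be rotationally invariant, and the Lévy measure needs no smoothness. A key step is to show that the geodesics form no caustics. For exponentially decaying Lévy measures we find three regimes, separated by a critical growth rate of the potential. As an application, we show that the ground state of a jump process need not dominate the other eigenfunctions.

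*MSC:* Primary 47D08, 60G51; secondary 47G20, 35F21.

*Keywords:* symmetric Lévy process, Feynman–Kac semigroup, nonlocal operator, decay of eigenfunctions, Agmon distance, WKB approximation.

## 1. Introduction

A jump process that must cross a wide region of strong killing can do so by one long jump or by many shorter ones. Which of the two is cheaper determines how the eigenfunctions of its Feynman–Kac semigroup decay. The first scenario is well understood. In this paper we obtain sharp estimates in the second, and we locate the transition between them.

Let $(X_t)_{t\ge0}$ be a symmetric Lévy process in $\mathbf R^d$ with generator $L$ and Lévy measure $\nu$, and let $V(x)\to\infty$ as $|x|\to\infty$. Under mild conditions the semigroup
$$T_tf(x)=\mathbf E^x\Big[e^{-\int_0^tV(X_s)\,ds}f(X_t)\Big]$$
has discrete spectrum and a strictly positive ground state $\varphi_0$. For $L=\Delta$ and regular potentials the decay of $\varphi_0$ is classical. Its logarithm is governed by the Agmon distance [1, 5], and for radial potentials the Liouville–Green (WKB) approximation supplies the prefactor [21].

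The corresponding problem for jump processes goes back to Carmona, Masters and Simon [4]. After work on relativistic and stable processes [20, 9], Kaleta and Lőrinczi [10] proved that
$$\varphi_0(x)\asymp\frac{\nu(x)}{V(x)}\tag{1.1}$$
for a large class of processes and for potentials comparable on unit balls. Their main structural assumption is
$$\int_{|z|>1/2,\ |x-z|>1/2}\nu(x-z)\nu(z)\,dz\le C\nu(x),\qquad |x|\ge1.\tag{1.2}$$
It is now called the direct jump property, and it is central to much later work [11, 12, 13]. For $\nu(z)\asymp e^{-|z|^\beta}|z|^{-\gamma}$ it requires $\beta<1$, or $\beta=1$ and $\gamma>(d+1)/2$. It excludes Gaussian jumps, jumps of finite range and the variance gamma process.

Much less is known without (1.2). For $V(x)=|x|^p$, $p>1$, Chen and Wang [7] showed that $-\log\varphi_0(x)\sim p|x|\log|x|$ for stable-like jumps truncated at distance one, and that $-\log\varphi_0(x)\asymp|x|(\log|x|)^{1-1/\beta}$ when $1<\beta<\infty$. To our knowledge these are the best published estimates for such processes. The ratio of their upper and lower bounds on $\varphi_0$ grows faster than exponentially. The recent bounds in [19], for state-dependent singular jump measures which may be truncated, do not match either. Agmon estimates in terms of a Finsler distance are known for jump generators and difference operators in the semiclassical limit [15, 16], together with WKB expansions near a potential well [17]; see also [14]. As noted in [16, Remark 1.9], the semiclassical estimates do not address the behavior at infinity for a fixed operator.

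Our first question is what replaces (1.1) when $\nu$ decays faster than exponentially. The answer (Theorem 2.2) is
$$\varphi_0(x)\asymp J(x)^{-1/2}e^{-\rho(x)}.\tag{1.3}$$
Here $\rho$ is the Agmon distance built from $V$ and the Laplace exponent of the process, and $J$ measures the spreading of its geodesics. One might expect such a formula to require radial symmetry or convexity, since geodesics can cross. We prove that for these processes they do not (Theorem 2.1). Thus (1.3) holds in every dimension, for anisotropic processes and nonradial potentials. The Gaussian part and the small jumps are arbitrary, and the tail of $\nu$ is prescribed only on a logarithmic scale.

Our second question is where (1.1) gives way to (1.3). This happens at exponential tails, and it depends on the potential (Theorem 2.3). Let $\nu(z)\asymp e^{-|z|}|z|^{-\gamma}$, $V(x)\asymp|x|^p$ and $\kappa=(d+1)/2-\gamma$. If $p>\kappa$, then (1.1) holds even when (1.2) fails. If $p<\kappa$ and the process is rotationally invariant, then an estimate of the form (1.3) holds. At $p=\kappa$ a power correction to (1.1) appears, whose exponent varies with the coupling constant. We also show that the domination $|\varphi_n|\le C_n\varphi_0$, which always holds in the setting of [10], can fail for light tails (Corollary 2.2).

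We adapt the WKB ansatz to construct a positive supersolution and a positive subsolution that are comparable at infinity, and then apply a martingale argument. Supersolutions were used for upper bounds in [6, 7]. The main difficulty is to solve the eikonal equation globally with bounds on all derivatives. For Riemannian metrics of order zero this was done by perturbation in [8]. Our metric is Finslerian and unbounded. The necessary smallness comes from probability: an exponentially tilted jump has fluctuations much smaller than its mean.

Section 2 contains the assumptions and results. Section 3 gives the proofs, and Section 4 discusses examples.

## 2. Assumptions and main results

### 2.1. Lévy processes with light tails

Let $X=(X_t)_{t\ge0}$ be a symmetric Lévy process in $\mathbf R^d$, $d\ge1$, with Gaussian matrix $A\ge0$ and Lévy measure $\nu$. Its characteristic exponent and its Laplace exponent are
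$$\psi(\xi)=A\xi\cdot\xi+\int(1-\cos(\xi\cdot z))\,\nu(dz),\qquad \Lambda(\xi)=A\xi\cdot\xi+\int(\cosh(\xi\cdot z)-1)\,\nu(dz).$$
All Lévy measures below have a finite second moment, so that for $f\in C_b^2(\mathbf R^d)$
$$Lf(x)=\operatorname{tr}(A\nabla^2f(x))+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x)\big)\,\nu(dz).\tag{2.1}$$
Where $\nu$ has a density, we denote it by $\nu(z)$. Positive constants $c,C$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$; for functions on $\mathbf R^d$ this refers to large $|x|$.

We consider two alternative classes of processes.

**Assumption 2.1 (Superexponential tails).** There is a norm $\|\cdot\|$ on $\mathbf R^d$, whose unit sphere contains no segment, such that one of the following holds.

1. For some $\beta\in(1,\infty)$, $\nu$ has a density outside a bounded set, and $\log\nu(z)=-(1+o(1))\|z\|^\beta$ as $|z|\to\infty$.
2. The convex hull of $\operatorname{supp}\nu$ is $\{\|z\|\le1\}$, and $\nu$ has a bounded density on $\{\|z\|>r_0\}$ for some $r_0\in(0,1)$. In this case we put $\beta=\infty$.

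**Assumption 2.2 (Exponential tails).** For some $r_0\ge1$ and $\gamma\in\mathbf R$, $\nu$ has a density on $\{|z|>r_0\}$, comparable on this set to $e^{-|z|}|z|^{-\gamma}$. We put $\kappa=(d+1)/2-\gamma$.

Other exponential rates reduce to this one by scaling.

As in [10], we call $V$ an *$X$-Kato class potential* if
$$\lim_{t\to0}\sup_x\mathbf E^x\int_0^tq(X_s)\,ds=0$$
for $q=V_-$ and for $q=V_+\mathbf 1_B$, where $B$ is any ball. This allows local singularities.

**Assumption 2.3.** $V$ is an $X$-Kato class potential, and $V(x)\to\infty$ as $|x|\to\infty$. For some $R_0\ge1$, $V$ is positive and smooth on $\{|x|>R_0\}$, and for every multi-index $\alpha$
$$|\partial^\alpha V(x)|\le C_\alpha|x|^{-|\alpha|}V(x),\qquad|x|>R_0.\tag{2.2}$$

By an *eigenfunction* with eigenvalue $\lambda$ we mean a bounded continuous function $\varphi\not\equiv0$ such that $T_t\varphi=e^{-\lambda t}\varphi$ for all $t>0$. A *ground state* is a strictly positive eigenfunction. Consider the condition

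**(D)** $X$ has transition densities, which for some time are bounded and strictly positive.

Under (D) the operators $T_t$ are compact on $L^2(\mathbf R^d)$. There is then an orthonormal basis of eigenfunctions $\varphi_n$, with eigenvalues $\lambda_0<\lambda_1\le\cdots$, and $\varphi_0$ is a ground state. These standard facts, summarized in [10, Section 2.1], do not involve the tail of $\nu$. Our theorems do not require (D), so they also apply to eigenfunctions for compound Poisson processes.

### 2.2. The Agmon distance and its geodesics

Fix $\lambda\in\mathbf R$, and take $R>R_0$ such that $V(x)-\lambda\ge1$ for $|x|\ge R$. The *Agmon distance* is
$$\rho_\lambda(x)=\inf_y\int_0^1\sup\big\{\xi\cdot y'(t):\ \Lambda(\xi)\le V(y(t))-\lambda\big\}\,dt.\tag{2.3}$$
The infimum is over Lipschitz paths in $\{|y|\ge R\}$ from the sphere $\{|y|=R\}$ to $x$. Changing $R$ changes $\rho_\lambda$ by a bounded amount. For $L=\Delta$ the integrand is the familiar $\sqrt{V-\lambda}\,|y'|$.

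Let Assumptions 2.1 and 2.3 hold. To let the geodesics start from one point, we flatten the potential on a bounded set. Fix a smooth nondecreasing function $g$ with $g(t)=0$ for $t\le0$ and $g(t)=t$ for $t\ge1$. For $M>\max_{|x|=R}\log(V(x)-\lambda)$ put
$$W(x)=\begin{cases}M,&|x|<R,\\ M+g\big(\log(V(x)-\lambda)-M\big),&|x|\ge R,\end{cases}\qquad U=e^W,\qquad K=\log\Lambda.$$
Then $W$ is smooth, $W\ge M$, and $U=V-\lambda$ outside a bounded set. Let $\Sigma=\{K=M\}$. The *rays* are the solutions of
$$x'(s)=\nabla K(\xi(s)),\qquad\xi'(s)=\nabla W(x(s)),\qquad x(0)=0,\quad\xi(0)=\eta\in\Sigma.\tag{2.4}$$
Heuristically, $s$ counts the jumps of the process. We write $F(s,\eta)=x(s)$.

**Theorem 2.1 (Absence of caustics).** *Let Assumptions 2.1 and 2.3 hold. If $M$ is large enough, then $F$ is a diffeomorphism of $(0,\infty)\times\Sigma$ onto $\mathbf R^d\setminus\{0\}$. The function*
$$J_\lambda(x)=U(x)\,\big|\det DF(F^{-1}(x))\big|$$
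*satisfies $J_\lambda(x)=V(x)|x|^{d-1+o(1)}$ as $|x|\to\infty$.*

The determinant is taken with respect to $ds$ and the surface measure on $\Sigma$. For each $\lambda$ we fix a sufficiently large $M$.

### 2.3. Eigenfunction estimates

The following is our main result.

**Theorem 2.2 (Superexponential tails).** *Let Assumptions 2.1 and 2.3 hold, and let $\varphi$ be an eigenfunction with eigenvalue $\lambda$. Then for large $|x|$*
$$|\varphi(x)|\le C\,J_\lambda(x)^{-1/2}e^{-\rho_\lambda(x)}.$$
*If $\varphi$ is a ground state, then*
$$\varphi(x)\asymp J_\lambda(x)^{-1/2}e^{-\rho_\lambda(x)}.$$

For exponential tails the form of the answer depends on the growth of $V$.

**Theorem 2.3 (Exponential tails).** *Let Assumptions 2.2 and 2.3 hold with $V(x)\asymp|x|^p$, $p>0$, and let $\varphi$ be an eigenfunction with eigenvalue $\lambda$. In each of the following cases $|\varphi(x)|\le Cw(x)$ for large $|x|$, and $\varphi\asymp w$ if $\varphi$ is a ground state.*

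1. *If $p>\kappa$, then $w(x)=\nu(x)/V(x)$.*
2. *Let $p=\kappa$, and suppose that for some $c_0,v,\varepsilon_0>0$*
$$\nu(z)=c_0e^{-|z|}|z|^{-\gamma}\big(1+O(|z|^{-\varepsilon_0})\big),\qquad V(x)=v|x|^\kappa\big(1+O(|x|^{-\varepsilon_0})\big).$$
*Then $w(x)=|x|^a\nu(x)/V(x)$, where $a$ is the unique positive solution of*
$$c_0(2\pi)^{(d-1)/2}\,\frac{\Gamma(\kappa)\Gamma(a)}{\Gamma(\kappa+a)}=v.\tag{2.5}$$
3. *If $p<\kappa$ and $X$ is rotationally invariant, then*
$$w(x)=|x|^{-(d-1+p+p/\kappa)/2}\,e^{-\rho_\lambda(x)}.$$

The derivative bounds (2.2) are not used in (1) and (2). The processes treated in [10] have $\kappa<0$. In (3), $|x|-\rho_\lambda(x)\asymp|x|^{1-p/\kappa}$, so the ground state exceeds $\nu/V$ by a stretched exponential factor.

In the radial case Theorems 2.2 and 2.3(3) reduce to the same formula.

**Corollary 2.1 (Radial case).** *In Theorem 2.2 or 2.3(3), let $X$ be rotationally invariant and $V$ radial. Write $\Lambda(\xi)=h(|\xi|)$ and $\theta_\lambda(r)=h^{-1}(V(r)-\lambda)$. Then the bounding function is comparable to $w_\lambda(|x|)$, where*
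$$w_\lambda(r)=\frac{1}{\sqrt{r^{d-1}h'(\theta_\lambda(r))}}\exp\Big(-\int_R^r\theta_\lambda(t)\,dt\Big).\tag{2.6}$$

For $h(\theta)=\theta^2$ this expression is the classical Liouville–Green approximation.

### 2.4. Domination by the ground state

Unlike (1.1), the bound (2.6) depends on the eigenvalue. The next result shows that this dependence is real.

**Corollary 2.2.** *In the setting of Corollary 2.1, let $V$ be locally bounded and write $\psi(\xi)=\Psi(|\xi|)$. Suppose that $\Psi(|\cdot|)$ is also the characteristic exponent of a Lévy process in $\mathbf R^{d+2}$ satisfying the same tail assumption, and that both processes satisfy* (D).

1. *There is an eigenfunction $\varphi$ with eigenvalue $\lambda>\lambda_0$ such that $\varphi(x)\asymp(x_1/|x|)\,w_\lambda(|x|)$ for $x_1>0$.*
2. *The ratio $\varphi_n/\varphi_0$ is bounded for every $n$ if and only if*
$$\int^\infty\frac{dr}{h'(\theta_{\lambda_0}(r))}<\infty.\tag{2.7}$$

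## 3. Proofs

### 3.1. Preliminary results

Fix $\lambda$. We call a strictly positive $f\in C_b^2(\mathbf R^d)$ a *supersolution* if $Lf\le(V-\lambda)f$ outside a bounded set. We call it a *subsolution* if the reverse inequality holds outside a bounded set.

**Lemma 3.1.** *Let $\varphi$ be an eigenfunction with eigenvalue $\lambda$. If $f$ is a supersolution, then $|\varphi|\le Cf$. If $\varphi>0$ and $f$ is a subsolution, then $f\le C\varphi$.*

*Proof.* Take a closed ball $B$ outside which $V$ is continuous, $V-\lambda\ge1$, and the inequality for $f$ holds. Let $\tau$ be the first entrance time of $B$, and put $e(t)=\exp(-\int_0^t(V(X_s)-\lambda)\,ds)$. By the Markov property, $e(t)\varphi(X_t)$ is a right-continuous martingale. Since $e(t\wedge\tau)\le e^{-(t\wedge\tau)}$, optional stopping and dominated convergence give
$$\varphi(x)=\mathbf E^x[e(\tau)\varphi(X_\tau);\ \tau<\infty].$$
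By Itô's formula,
$$\mathbf E^x[e(t\wedge\tau)f(X_{t\wedge\tau})]=f(x)+\mathbf E^x\int_0^{t\wedge\tau}e(s)\big(Lf-(V-\lambda)f\big)(X_s)\,ds.$$
All terms are bounded, because $\int_0^\tau e(s)(V(X_s)-\lambda)\,ds\le1$. Letting $t\to\infty$, we get $f(x)\ge\mathbf E^x[e(\tau)f(X_\tau);\ \tau<\infty]$ for a supersolution, and the reverse inequality for a subsolution. It remains to compare $f$ and $\varphi$ on the compact set $B$. ∎

It therefore suffices to find a supersolution and a subsolution of the right order. Given smooth functions $S$ and $J>0$ near infinity, and $\delta>0$, we try
$$f_\pm=e^{-S-b},\qquad b=\tfrac12\log J\pm|x|^{-\delta}.\tag{3.1}$$
Here $S$ and $b$ are modified on a bounded set so as to be smooth on $\mathbf R^d$.

**Lemma 3.2.** *Let $f=f_\pm\in C_b^2(\mathbf R^d)$. Fix $x$ with $|x|$ large, and suppose that $\Lambda$ is finite near $\xi=\nabla S(x)$. Put*
$$H(z)=e^{-\xi\cdot z}\frac{f(x-z)}{f(x)},\qquad P(z)=1+\nabla b(x)\cdot z-\tfrac12\nabla^2S(x)z\cdot z.$$
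*Then at $x$*
$$\frac{Lf_\pm}{f_\pm}=\Lambda(\nabla S)-\frac J2\operatorname{div}\Big(\frac{\nabla\Lambda(\nabla S)}{J}\Big)\mp\delta\,\frac{x\cdot\nabla\Lambda(\nabla S)}{|x|^{2+\delta}}+\mathcal E,\tag{3.2}$$
*where*
$$\mathcal E=A\nabla b\cdot\nabla b-\operatorname{tr}(A\nabla^2b)+\int e^{\xi\cdot z}\big(H(z)-P(z)\big)\,\nu(dz).\tag{3.3}$$

*Proof.* By symmetry, $Lf(x)/f(x)$ is the value at $z=0$ of the operator (2.1) applied to $e^{\xi\cdot z}H(z)$. Applied to $e^{\xi\cdot z}$, it gives $\Lambda(\xi)$. Differentiating in $\xi$, we see that for $e^{\xi\cdot z}P(z)$ it gives
$$\Lambda(\xi)+\nabla\Lambda(\xi)\cdot\nabla b-\tfrac12\operatorname{tr}\big(\nabla^2\Lambda(\xi)\nabla^2S\big).$$
The trace equals $\operatorname{div}(\nabla\Lambda(\nabla S))$, so this is the sum of the first three terms in (3.2). The function $H-P$ vanishes at $0$ together with its gradient, and its Hessian there is $\nabla b\otimes\nabla b-\nabla^2b$. Hence $e^{\xi\cdot z}(H-P)$ contributes (3.3). ∎

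### 3.2. Estimates of the Laplace exponent

Under Assumption 2.1, $\Lambda$ is smooth on $\mathbf R^d$ and has a positive definite Hessian. Matrices carry the operator norm.

**Lemma 3.3.** *Under Assumption 2.1, $K=\log\Lambda$ has the following properties as $|\xi|\to\infty$.*

1. *$K(\xi)\ge c|\xi|$, $\ |\nabla K|\ge c$ and $|\nabla^2K|=o(|\nabla K|^2)$.*
2. *$|\partial^\alpha K|\le\Lambda^{o(1)}$ for every $\alpha$.*
3. *$\nabla^2K\ge\Lambda^{-o(1)}I$.*

*Proof.* Let $\nu_1$ be the restriction of $\nu$ to $\{\|z\|>r_0\}$, where $r_0$ is chosen large if $\beta<\infty$. Define
$$\Lambda_1(\xi)=\int e^{\xi\cdot z}\nu_1(dz),\qquad\mu_\xi(dz)=\frac{e^{\xi\cdot z}\nu_1(dz)}{\Lambda_1(\xi)}.$$
Let $\|\cdot\|_*$ be the dual norm and $\hat\xi=\xi/\|\xi\|_*$. By strict convexity there is exactly one $u$ with $\|u\|=\hat\xi\cdot u=1$, and it depends continuously on $\hat\xi$. Put
$$l=(\|\xi\|_*/\beta)^{1/(\beta-1)},\quad k=(\beta-1)l^\beta\quad\text{if }\beta<\infty;\qquad l=1,\quad k=\|\xi\|_*\quad\text{if }\beta=\infty.$$
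We claim that
$$\log\Lambda_1=(1+o(1))k,\qquad\frac{d\mu_\xi}{dz}\le e^{o(k)},\qquad\int|z-lu|^j\mu_\xi(dz)=o(l^j),\quad j\ge1.\tag{3.4}$$

Let $\beta<\infty$. For $z=ly$ we have
$$\xi\cdot z-\|z\|^\beta=l^\beta\big(\beta\hat\xi\cdot y-\|y\|^\beta\big).$$
The bracket attains its maximum $\beta-1$ only at $y=u$. By compactness, for $|y-u|\ge\delta$ it is at most $\beta-1-c_\delta(1+\|y\|^\beta)$, uniformly in $\hat\xi$. Also, for every $\varepsilon>0$,
$$\big|\log\nu(z)+\|z\|^\beta\big|\le\varepsilon\|z\|^\beta+C_\varepsilon,\qquad\|z\|>r_0.$$
Integrating separately over $|y-u|<\delta$ and $|y-u|\ge\delta$, and letting first $\varepsilon$ and then $\delta$ tend to zero, we obtain (3.4).

Let $\beta=\infty$. Every point of the unit sphere is an extreme point of the unit ball, so it lies in $\operatorname{supp}\nu$. By compactness, $\inf_{\|y\|=1}\nu_1(B(y,\delta))>0$ for every $\delta>0$. This gives the first relation in (3.4). The second follows because $\nu_1$ has a bounded density. The third follows because $\hat\xi\cdot z\le1-c_\delta$ when $\|z\|\le1$ and $|z-u|\ge\delta$.

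In both cases, $\Lambda-\Lambda_1$ and each of its derivatives is
$$O\big(\|\xi\|_*^2e^{r_0\|\xi\|_*}\big)=O(\Lambda_1^{1-c}).$$
Moreover, $\partial^\alpha\Lambda_1=O(l^{|\alpha|}\Lambda_1)$ and $l\le\Lambda_1^{o(1)}$. Hence $K-\log\Lambda_1$ and each of its derivatives is $O(\Lambda^{-c/2})$.

The derivatives of $\log\Lambda_1$ are the cumulants of $\mu_\xi$. By (3.4), the mean is $lu+o(l)$, the covariance matrix $\mathcal C$ is $o(l^2)$, and the cumulants of order $j$ are $O(l^j)$. This proves (1) and (2).

By Chebyshev's inequality, $\mu_\xi$ gives mass at least $1/2$ to an ellipsoid of volume $C\sqrt{\det\mathcal C}$. The density bound in (3.4) therefore yields $\det\mathcal C\ge\Lambda^{-o(1)}$. Since $|\mathcal C|\le\Lambda^{o(1)}$, the smallest eigenvalue of $\mathcal C$ is at least $\Lambda^{-o(1)}$. This proves (3). ∎

The last property in (1) fails for Brownian motion. It is the source of smallness in what follows.

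### 3.3. Ray estimates

For functions of $(s,\eta)$, we write $f\preceq g$ if for every $\delta>0$ there is $C_\delta$ such that $f\le C_\delta s^\delta g$ for all $s\ge1$ and $\eta\in\Sigma$. For functions of $x$ we use the same notation with $|x|$ in place of $s$. The following proposition contains Theorem 2.1.

**Proposition 3.1.** *Let Assumptions 2.1 and 2.3 hold, and let $M$ be large. Then the conclusions of Theorem 2.1 hold. Moreover, with $J=J_\lambda$, there is $S\in C^\infty(\mathbf R^d\setminus\{0\})$ such that $S=\rho_\lambda+O(1)$ at infinity,*
$$\Lambda(\nabla S)=U,\qquad\operatorname{div}\big(J^{-1}\nabla\Lambda(\nabla S)\big)=0,\qquad x\cdot\nabla\Lambda(\nabla S)\ge c|x|U,\tag{3.5}$$
*and*
$$|\partial^\alpha S|\preceq|x|^{1-|\alpha|},\qquad|\partial^\alpha\log J|\preceq|x|^{-|\alpha|},\qquad\alpha\ne0.\tag{3.6}$$

*Proof.* By (2.2), $|\partial^\alpha W|\le C_\alpha|x|^{-|\alpha|}$ for $\alpha\ne0$, with constants independent of $M$. Take $C_1\ge1$, independent of $M$, such that
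$$|x||\nabla W|+|x|^2|\nabla^2W|\le C_1,$$
and put $\varepsilon=1/(100C_1)$. By Lemma 3.3, for large $M$ we have
$$|\nabla K|\ge c,\qquad0<\nabla^2K\le\varepsilon|\nabla K|^2I\qquad\text{on }\{K\ge M\}.$$
The set $\Sigma$ is a smooth, compact, strictly convex hypersurface, or two points if $d=1$. Along every ray,
$$K(\xi(s))=W(x(s))\ge M.\tag{3.7}$$
Since $\nabla W$ is bounded, the rays exist for all $s\ge0$. Below, derivatives of $K$ and $W$ are evaluated along a ray, and $\ell=|x'|=|\nabla K|\ge c$.

*Step 1. The rays are almost straight.* For small $s$ we have $x=sx'$. As long as $|x|\ge s\ell/2$,
$$|x''|=|\nabla^2K\,\nabla W|\le\frac{\varepsilon C_1\ell^2}{|x|}\le\frac{\ell}{50s}.$$
Consequently,
$$\ell(u)\le(s/u)^{1/50}\ell(s)\quad\text{for }u\le s,\qquad|x-sx'|=\Big|\int_0^sux''(u)\,du\Big|\le\frac{s\ell}{49}.\tag{3.8}$$
This improves the assumed inequality, so by continuity (3.8) holds for all $s$. In particular,
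$$s\ell/2\le|x|\le2s\ell,\qquad x\cdot x'\ge|x|\ell/2.\tag{3.9}$$

The function $U$ grows at most polynomially. By (3.7) and Lemma 3.3(2), $\ell\le|x|^{o(1)}$, and therefore $cs\le|x|\preceq s$. Lemma 3.3 now gives, for $\alpha\neq0$,
$$|\xi|+|\partial^\alpha K|+|(\nabla^2K)^{-1}|\preceq1,\qquad|\partial^\alpha W|\le C_\alpha s^{-|\alpha|}.\tag{3.10}$$
Since $U\to\infty$, it also shows that $\varepsilon(s):=\sup_\eta|\nabla^2K|/\ell^2$ tends to zero as $s\to\infty$. Note that $\varepsilon(s)\le\varepsilon$.

*Step 2. A Riccati equation.* Let $N$ be the symmetric matrix solving
$$N'=\nabla^2K-N\,\nabla^2W\,N,\qquad N(0)=0.$$
Let $\Phi(s,u)$ be the propagator of the linear equation $y'=-\frac12N\nabla^2W\,y$. On the interval of existence of $N$, variation of constants gives
$$N(s)=\int_0^s\Phi(s,u)\,\nabla^2K(\xi(u))\,\Phi(s,u)^T\,du.\tag{3.11}$$
The inequality $|N|\le4\varepsilon s\ell^2$ holds for small $s$. As long as it holds, (3.9) gives
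$$|N||\nabla^2W|\le\frac{16\varepsilon C_1}{s}\le\frac1{6s},\qquad|\Phi(s,u)^{\pm1}|\le(s/u)^{1/12}.$$
By (3.8) and (3.11), we then have
$$|N(s)|\le s\ell(s)^2\int_0^1t^{-1/4}\varepsilon(st)\,dt\le\tfrac43\varepsilon s\ell(s)^2.\tag{3.12}$$
Thus $N$ exists for all $s$ and satisfies (3.12).

The integral in (3.12) tends to zero as $s\to\infty$. Also, (3.11) shows that $N(s)>0$ for $s>0$, and we can bound $N(s)$ from below by keeping only $u\in[s/2,s]$ and using (3.10). We obtain, uniformly in $\eta$,
$$|N||\nabla^2W|=o(1/s),\qquad|N|\preceq s,\qquad|N^{-1}|\preceq1/s.\tag{3.13}$$

*Step 3. Derivatives of the flow.* Consider a system
$$y'=\nabla^2K\,\zeta+f_1,\qquad\zeta'=\nabla^2W\,y+f_2,\qquad|f_1|\preceq1,\quad|f_2|\preceq1/s,$$
with data at $s=1$ bounded uniformly in $\eta$. For $v=y-N\zeta$ it becomes
$$v'=-N\nabla^2W\,v+f_1-Nf_2,\qquad\zeta'=\nabla^2W\,N\zeta+\nabla^2W\,v+f_2.\tag{3.14}$$
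Gronwall's lemma and (3.13) give first $|v|\preceq s$, then $|\zeta|\preceq1$, and hence $|y|\preceq s$.

Work in finitely many charts of $\Sigma$, and take $y=\partial_\eta^\alpha x$, $\zeta=\partial_\eta^\alpha\xi$. Then $f_1$ is a sum of derivatives of $K$ applied to lower-order derivatives of $\xi$. Each term of $f_2$ is a derivative of $W$ of some order $j+1$, applied to $j$ lower-order derivatives of $x$. By (3.10) and induction on $|\alpha|$, the required bounds on $f_1,f_2$ hold. Differentiating (2.4) in $s$, we conclude that for all $j$ and $\alpha$
$$|\partial_s^j\partial_\eta^\alpha x|\preceq s^{1-j},\qquad|\partial_s^j\partial_\eta^\alpha\xi|\preceq s^{-j}.\tag{3.15}$$

*Step 4. Invertibility.* Let $(y,\zeta)$ be the derivative of $(x,\xi)$ in a direction $\zeta_0\in T_\eta\Sigma$. Then $f_1=f_2=0$ and $v(0)=0$. By (3.14),
$$y=N\zeta,\qquad\zeta'=\nabla^2W\,N\zeta.$$
In particular, (3.13) gives $|\zeta_0|\preceq|\zeta|$. For $\tau\in\mathbf R$ put
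$$Y=DF(s,\eta)(\tau,\zeta_0)=\tau x'+N\zeta.$$
Differentiating (3.7) along $\Sigma$, we get $x'\cdot\zeta=\nabla W\cdot N\zeta$. Hence the vector $q=N^{-1}x'-\nabla W$ is orthogonal to $N\zeta$, and $q\cdot Y=\tau\,q\cdot x'$. By (3.9) and (3.12),
$$q\cdot x'\ge\frac{\ell^2}{|N|}-\frac{2C_1}{s}\ge\frac1{4\varepsilon s}-\frac{2C_1}s\ge\frac1s.$$
So $Y=0$ forces $\tau=0$ and $\zeta_0=0$, and $F$ is a local diffeomorphism. Since $|q|\preceq1/s$ and $\zeta=N^{-1}(Y-\tau x')$, we also obtain
$$|\tau|+s|\zeta_0|\preceq|Y|.\tag{3.16}$$

We have $|F|\ge cs$, and $F(s,\eta)=s\nabla K(\eta)$ for small $s$. Thus $F$ is proper as a map into $\mathbf R^d\setminus\{0\}$, and the number of preimages of a point is locally constant. The Gauss map of $\Sigma$ is bijective, so this number is one near the origin. Therefore $F$ is a diffeomorphism.

Consider the rescaled maps $(u,\eta)\mapsto t^{-1}F(tu,\eta)$, $1/2<u<2$, as $t\to\infty$. By (3.15) and (3.16), their derivatives of each order, and the inverses of their differentials, are bounded by $t^{o(1)}$. The same then holds for the derivatives of the inverse maps. It follows that $|\det DF|=s^{d-1+o(1)}$, and that, as functions of $x$,
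$$|\partial_x^\alpha\xi|+\big|\partial_x^\alpha\log|\det DF|\big|\preceq|x|^{-|\alpha|},\qquad\alpha\ne0.\tag{3.17}$$
This completes the proof of Theorem 2.1.

*Step 5. The phase.* Define $S(F(s,\eta))=\int_0^s\xi\cdot x'\,du$. Its $s$-derivative is $\xi\cdot\partial_sF$. Integration by parts shows that its $\eta$-derivative is
$$\xi\cdot\partial_\eta F+\int_0^s\partial_\eta\big(K(\xi)-W(x)\big)\,du=\xi\cdot\partial_\eta F.$$
Hence $\nabla S=\xi$. The first and third statements in (3.5) follow from (3.7) and (3.9), and (3.6) follows from (3.10) and (3.17).

The map $F$ sends the field $\partial_s$ to $\nabla K(\nabla S)=U^{-1}\nabla\Lambda(\nabla S)$. It sends the measure $ds\,d\eta$, for which $\partial_s$ is divergence free, to $(U/J)\,dx$. This gives the second statement in (3.5).

Finally, use in (2.3) a radius beyond which $U=V-\lambda$. Along any path the integrand is at least $\nabla S(y)\cdot y'$. Along a ray there is equality, because $y'$ is an outer normal at $\nabla S(y)$ to the convex set $\{\Lambda\le U(y)\}$. By (3.9), $|x|$ increases along rays. Thus $S=\rho_\lambda+O(1)$. ∎

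### 3.4. Eigenfunction estimates for superexponential tails

*Proof of Theorem 2.2.* Take $S$ and $J$ from Proposition 3.1, and define $f_\pm$ by (3.1) with $\delta=1/2$. Since $\rho_\lambda(x)\ge c|x|$ at infinity, (3.6) and the estimate of $J$ show that $f_\pm\in C_b^2(\mathbf R^d)$. Write $r=|x|$. We claim that
$$|\mathcal E(x)|\preceq U(x)\,r^{-2}.\tag{3.18}$$
The first two terms of (3.3) satisfy this bound by (3.6).

Let $|z|\le r^{1/4}$. Taylor's formula and (3.6) give
$$|P-1|\preceq r^{-1}(|z|+|z|^2),\qquad|\log H-(P-1)|\preceq r^{-2}(|z|^2+|z|^3).$$
Both quantities tend to zero uniformly, so $|H-P|\preceq r^{-2}(|z|^2+|z|^4)$. By Lemma 3.3(2),
$$\int(|z|^2+|z|^4)e^{\xi\cdot z}\,\nu(dz)\le\Delta\Lambda(\xi)+\Delta^2\Lambda(\xi)\preceq U(x).$$
So this range of $z$ contributes within the bound (3.18).

Let $|z|>r^{1/4}$. For $\beta=\infty$ and large $r$ this range carries no mass. For $\beta<\infty$ choose $\vartheta\in(0,\beta-1)$. The segment from $x$ to $x-z$ lies in $B(0,2|z|^4)$, where $|\nabla S|+|\nabla b|\le C|z|^\vartheta$ by (3.6). Hence
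$$e^{\xi\cdot z}(H+|P|)\le C\exp(C|z|^{1+\vartheta}).$$
Since $\nu(z)\le e^{-c|z|^\beta}$, the integral over this range decays faster than any power of $r$. This proves (3.18).

By (3.2), (3.5) and (3.18), for large $r$,
$$\mp\Big(\frac{Lf_\pm}{f_\pm}-(V-\lambda)\Big)\ge cUr^{-3/2}-|\mathcal E|>0.$$
Thus $f_+$ is a supersolution and $f_-$ is a subsolution. Both are comparable to $J_\lambda^{-1/2}e^{-\rho_\lambda}$, and Lemma 3.1 applies. ∎

### 3.5. Eigenfunction estimates for exponential tails

Write $r=|x|$, $\omega=x/r$ and
$$\chi_a(x)=e^{-|x|}|x|^{a-(d+1)/2},\qquad a\in\mathbf R,$$
so that $\nu\asymp\chi_\kappa$. We will use the elementary estimate
$$\int_{\mathbf S^{d-1}}e^{-cu(1-\omega\cdot\omega')}\,d\omega'\asymp u^{-(d-1)/2},\qquad u\ge1,\tag{3.19}$$
which is locally uniform in $c>0$. Also, if $f\in C_b^2(\mathbf R^d)$ equals $\chi_a$ near infinity, then
$$Lf(x)=\int_{|z|>r_0}f(x-z)\nu(z)\,dz+O(\chi_a(x)).\tag{3.20}$$

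*Proof of Theorem 2.3(1).* Put $a=\kappa-p<0$. Then $\nu/V\asymp\chi_a$ and $(V-\lambda)\chi_a\asymp\chi_\kappa$. For fixed $R_1\ge1$ we claim that, as $r\to\infty$,
$$\int_{|z|>r_0,\ |x-z|>R_1}\chi_\kappa(z)\chi_a(x-z)\,dz\le\big(CR_1^a+o(1)\big)\chi_\kappa(x),\tag{3.21}$$
with $C$ independent of $R_1$.

Put $y=x-z$. If $|y|\le|z|$ and $|y|\le2r$, then $|z|\asymp r$ and $|z|\ge r-\omega\cdot y$. Thus $\chi_\kappa(z)\le C\chi_\kappa(x)e^{\omega\cdot y}$. By (3.19), this region contributes at most $C\chi_\kappa(x)\int_{R_1}^\infty u^{a-1}du$. Symmetrically, the region $|z|\le|y|$, $|z|\le2r$ contributes at most
$$C\chi_a(x)\int_1^{2r}u^{\kappa-1}\,du=o(\chi_\kappa(x)),$$
since $p>\max(\kappa,0)$. The region $|y|,|z|>2r$ contributes $O(e^{-3r})$. This proves (3.21).

Choose a smooth $f>0$ with $f\le t$ on $B(0,R_1)$, $f\le\chi_a$ outside this ball, and $f=\chi_a$ near infinity. By (3.20) and (3.21),
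$$Lf\le\big(CR_1^a+C(R_1)t+o(1)\big)\chi_\kappa.$$
Taking first $R_1$ large and then $t$ small makes $f$ a supersolution.

Next choose a smooth $f>0$ with $f\ge t$ on $B(0,1)$ and $f=\chi_a$ near infinity. Then $Lf\ge(ct-o(1))\chi_\kappa$, so $f$ is a subsolution for large $t$. Lemma 3.1 completes the proof. ∎

*Proof of Theorem 2.3(2).* Denote the left side of (2.5) by $D(a)$. It is a multiple of the beta function, and it decreases strictly from $\infty$ to $0$ on $(0,\infty)$. So (2.5) has a unique solution $a$.

For $j>0$ let $G_j$ be the Bessel kernel with Fourier transform $(1+|\xi|^2)^{-j}$. We recall from [3] that $G_j$ is positive and integrable, that $G_i*G_j=G_{i+j}$, and that $G_j\le CG_i$ near the origin when $i<j$. At infinity,
$$k_jG_j(x)=\chi_j(x)\big(1+O(1/r)\big),\qquad k_j=2^j(2\pi)^{(d-1)/2}\Gamma(j).$$

Put $\delta=\frac14\min(1,\varepsilon_0,\kappa,a)$. For $j\in[a/2,a]$, let $f_j$ be smooth, positive and equal to $\chi_j$ near infinity. On $\mathbf R^d\setminus\{0\}$ we have
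$$|f_j-k_jG_j|\le CG_{j-\delta},\qquad|\nu\mathbf 1_{\{|z|>r_0\}}-c_0k_\kappa G_\kappa|\le CG_{\kappa-\delta}.$$
Note that $c_0k_\kappa k_j/k_{\kappa+j}=D(j)$. Convolving and using (3.20), we obtain
$$(L-V+\lambda)f_j=\big(D(j)-v+O(r^{-\delta})\big)\chi_{\kappa+j}.$$
For $j=a$ the right side is $O(\chi_{\kappa+a-\delta})$. For $j=a'=a-\delta/2$ it is eventually at least $c\chi_{\kappa+a-\delta/2}$. Hence $f_a+f_{a'}$ is a subsolution. If $t>0$ is so small that $tf_{a'}\le f_a/2$, then $f_a-tf_{a'}$ is a supersolution. Both are comparable to $\chi_a\asymp r^a\nu/V$, and Lemma 3.1 applies. ∎

*Proof of Theorem 2.3(3).* Put $m=p/\kappa\in(0,1)$ and $\Lambda(\xi)=h(|\xi|)$. Let $\mathcal S^\mu$ denote the smooth functions near infinity that satisfy $|\partial^\alpha f|\le C_\alpha r^{\mu-|\alpha|}$ for all $\alpha$.

*Step 1. The phase.* By (3.19), for each $j\ge0$, as $\theta\uparrow1$,
$$h^{(j)}(\theta)=\int_{|z|>r_0,\ z_1>0}z_1^je^{\theta z_1}\nu(z)\,dz+O(1)\asymp\int_1^\infty u^{\kappa+j-1}e^{-(1-\theta)u}\,du\asymp(1-\theta)^{-\kappa-j}.\tag{3.22}$$
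So for large $t$ the function $t\mapsto\log h(1-e^{-t})$ has first derivative comparable to $1$ and bounded higher derivatives. The same holds for its inverse. By (2.2), the function $n=h^{-1}(V-\lambda)$ satisfies $1-n\asymp r^{-m}$ and $1-n\in\mathcal S^{-m}$.

We seek $S=r-\sigma$, with $\sigma\in\mathcal S^{1-m}$, such that
$$E:=|\nabla S|^2-n^2\in\mathcal S^{-\mu}\quad\text{for some }\mu>1.\tag{3.23}$$
We use an iteration familiar from long-range scattering [23]. For $\sigma=0$ we have $E\in\mathcal S^{-m}$. Suppose that $E\in\mathcal S^{-\mu}$ with $m\le\mu<1$. Then
$$u(r\omega)=\frac12\int_R^rE(t\omega)\,dt$$
belongs to $\mathcal S^{1-\mu}$. Replacing $\sigma$ by $\sigma+u$ replaces $E$ by $2\nabla\sigma\cdot\nabla u+|\nabla u|^2\in\mathcal S^{-\mu-m}$. If the value $\mu=1$ occurs, we decrease it slightly before the next step. After finitely many steps (3.23) holds. In particular, $|\nabla S|=n+O(r^{-\mu})$ and $1-|\nabla S|\asymp r^{-m}$.

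The integrand in (2.3) is now $n(y)|y'|$. For large $C$, the gradient of $S+Cr^{1-\mu}$ has length at most $n$ near infinity. This gives $S\le\rho_\lambda+O(1)$. For the reverse inequality we use the integral curves of $\nabla S$, whose radial speed tends to $1$, and the integrability of $r^{-\mu}$. Thus $S=\rho_\lambda+O(1)$.

*Step 2. The amplitude.* Put $J=r^{d-1}h'(|\nabla S|)$. By (3.22), $J\asymp r^{d-1+p+m}$ and $\partial^\alpha\log J=O(r^{-|\alpha|})$ for $\alpha\ne0$. We have
$$J^{-1}\nabla\Lambda(\nabla S)=r^{1-d}\,\frac{\nabla S}{|\nabla S|}.$$
The components of $\nabla S/|\nabla S|-\omega$ lie in $\mathcal S^{-m}$, and $\operatorname{div}(r^{1-d}\omega)=0$. Therefore
$$\Lambda(\nabla S)=V-\lambda+O(r^{p+m-\mu}),\qquad J\operatorname{div}\Big(\frac{\nabla\Lambda(\nabla S)}J\Big)=O(r^{p-1}),\qquad x\cdot\nabla\Lambda(\nabla S)\asymp r^{1+p+m}.\tag{3.24}$$
Define $f_\pm\in C_b^2(\mathbf R^d)$ by (3.1), with $0<\delta<\min(m,1-m,\mu-1)$.

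*Step 3. The error term.* We show that
$$\mathcal E=O(r^{p+2m-2}).\tag{3.25}$$
The first two terms of (3.3) are $O(r^{-2})$. For the integral, put
$$\ell=r^m,\qquad\varepsilon=\ell/r,\qquad Q(z)=|z|/\ell+|z|-\omega\cdot z.$$
Let $z_\perp$ be the component of $z$ orthogonal to $\omega$. Then $|z|\le\ell Q$, $|z_\perp|^2\le2\ell Q^2$ and $Q\le3|z|$. By (3.19), for every $c>0$,
$$\int_{|z|>r_0}e^{-cQ(z)}|z|^{-\gamma}\,dz\le C\ell^\kappa=Cr^p.\tag{3.26}$$

We also have
$$\xi\cdot z\le|z|-cQ\quad\text{for all }z,\qquad S(x)-S(x-z)\le|z|-cQ+C\quad\text{for }|z|\le4r.\tag{3.27}$$
Indeed, $\xi\cdot z$ is at most both $(1-c/\ell)|z|$ and $\omega\cdot z+C|z|/\ell$. A suitable convex combination of these bounds gives the first inequality. For $|z|\le4r$, the same two bounds hold for $S(x)-S(x-z)$ up to an additive constant. The first follows by integrating $|\nabla S|$ along the segment. The second follows from $r-|x-z|\le\omega\cdot z$ and $|\sigma(x)-\sigma(x-z)|\le C|z|/\ell$. For the last estimate we use the bound on $\nabla\sigma$ if $|z|\le r/2$, and the bound on $\sigma$ otherwise.

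For $|z|\le r/2$ we have
$$|x-z|=r-\omega\cdot z+\frac{|z_\perp|^2}{2r}+O\Big(\frac{|z||z_\perp|^2}{r^2}\Big).$$
Together with Taylor's formula for $\sigma$ and $b$, this gives
$$|\log H-(P-1)|\le\frac C{r^2}\Big(|z||z_\perp|^2+\frac{|z|^3}{\ell}+|z|^2\Big)\le C\varepsilon^2(Q^2+Q^3).$$
Moreover, for all $z$,
$$|P-1|\le\frac Cr\Big(|z|+|z_\perp|^2+\frac{|z|^2}\ell\Big)\le C\varepsilon(Q+Q^2).$$
If $Q\le\varepsilon^{-1/2}$ and $r$ is large, then $|z|\le r/2$ and both quantities are bounded. Hence $|H-P|\le C\varepsilon^2(Q^2+Q^4)$. The part $|z|\le r_0$ of this region contributes $O(\varepsilon^2)$ to (3.3). By (3.26) and (3.27), the part $|z|>r_0$ contributes $O(\varepsilon^2r^p)$.

Let $Q>\varepsilon^{-1/2}$. By (3.27), $e^{\xi\cdot z}|P|\,\nu(z)\le r^Ce^{-cQ}|z|^{-\gamma}$. The same bound holds with $H$ in place of $P$ when $|z|\le4r$. By (3.26), the corresponding integrals decay faster than any power of $r$. Finally, for $|z|>4r$ we have $e^{\xi\cdot z}H\le C/f_\pm(x)\le Ce^{2r}$, while $\nu(\{|z|>4r\})=O(e^{-3r})$. This proves (3.25).

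By (3.2), (3.24), (3.25) and the choice of $\delta$,
$$\mp\Big(\frac{Lf_\pm}{f_\pm}-(V-\lambda)\Big)\ge cr^{p+m-1-\delta}>0$$
for large $r$. Since $f_\pm\asymp w$, Lemma 3.1 completes the proof. ∎

### 3.6. The radial case and domination

*Proof of Corollary 2.1.* The integrand in (2.3) is $\theta_\lambda(|y|)|y'|$, so $\rho_\lambda(x)=\int_R^{|x|}\theta_\lambda(t)\,dt$. Under Assumption 2.1 the rays are radial, and at large distance $r$ their speed is $h'(\theta_\lambda(r))/U$. Hence $J_\lambda=Cr^{d-1}h'(\theta_\lambda(r))$. In the exponential case, $h'(\theta_\lambda(r))\asymp r^{p+p/\kappa}$ by (3.22). ∎

*Proof of Corollary 2.2.* We pass to dimension $d+2$, a device used for gradient estimates in [18]. The two processes have the same one-dimensional marginals, and hence the same $h$.

The map $f(|\cdot|)\mapsto x_1f(|x|)$ is a multiple of an isometry from the radial subspace of $L^2(\mathbf R^{d+2})$ into $L^2(\mathbf R^d)$. By Bochner's relation [22, Chapter IV, Section 3], it intertwines the two Fourier transforms up to a constant. It therefore intertwines the transition semigroups. It commutes with multiplication by $e^{-tV}$, so by the Trotter formula it also intertwines the Feynman–Kac semigroups.

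The ground state in $\mathbf R^{d+2}$ is radial by uniqueness. Its image is an odd eigenfunction in $\mathbf R^d$, so its eigenvalue satisfies $\lambda>\lambda_0$. Corollary 2.1 in dimension $d+2$ now gives (1).

By Lemma 3.3(1) or (3.22),
$$\frac{d}{du}\log h'(h^{-1}(u))=\frac{h''}{(h')^2}(h^{-1}(u))=O(1/u).$$
For $\lambda>\lambda_0$ it follows that $h'(\theta_\lambda)\asymp h'(\theta_{\lambda_0})$ and $\theta_{\lambda_0}-\theta_\lambda\asymp1/h'(\theta_{\lambda_0})$. Thus $w_\lambda/w_{\lambda_0}$ is bounded if and only if (2.7) holds. Sufficiency in (2) follows from Corollary 2.1, and necessity follows from (1). ∎

## 4. Discussion of examples

### 4.1. Verification of the assumptions

**Example 4.1.** Assumption 2.1 holds if $\nu(z)\asymp e^{-c|z|^\beta}|z|^{-\gamma}$ with $\beta>1$. It also holds if $\nu$ has a density comparable to $|z|^{-d-\alpha}\mathbf 1_{\{|z|\le1\}}$, $0<\alpha<2$. The comparison factor may be any even measurable function bounded above and away from zero. This covers the translation invariant model kernels of [7] and the superexponential kernels excluded in [10, Example 4.2].

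Assumption 2.3 holds for elliptic polynomials with positive leading part, and for $|x|^pv(x/|x|)$ with $p>0$ and smooth $v>0$. It also holds for slowly growing potentials such as $(\log(2+|x|))^q$, $q>0$.

Jump ranges that are not strictly convex, such as cubes, remain outside our results. So do anisotropic exponential tails with $p<\kappa$.

### 4.2. Decay of eigenfunctions

**Example 4.2 (Truncated stable processes).** Let $\nu(z)=c|z|^{-d-\alpha}\mathbf 1_{\{|z|\le1\}}$ and $V(x)=|x|^p$, $p>0$. Then $h'(\theta)\asymp h(\theta)\asymp e^\theta\theta^{-(d+1)/2}$ for large $\theta$, and
$$\varphi_0(x)\asymp|x|^{-(d-1+p)/2}\exp\Big(-\int_R^{|x|}h^{-1}(t^p-\lambda_0)\,dt\Big).$$
The integral equals
$$p|x|\log|x|+\tfrac{d+1}2|x|\log\log|x|+O(|x|).$$
The first term is the one found in [7].

**Example 4.3 (Gaussian jumps).** Let $\psi(\xi)=c|\xi|^2+1-e^{-|\xi|^2/2}$, $c\ge0$, and $V(x)=|x|^2$. For $c=0$ this is a mutation–selection model with quadratic selection, and we assume that a ground state exists; see [2] for conditions. We have $\theta_\lambda(r)=2\sqrt{\log r}+O(r^{-2}\log r)$. Hence
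$$\varphi_0(x)\asymp|x|^{-(d+1)/2}(\log|x|)^{-1/4}\exp\Big(-2\int_1^{|x|}\sqrt{\log t}\,dt\Big).\tag{4.1}$$

To see the role of the Jacobian, take instead $V(x)=x_1^2+\sum_{j\ge2}v_jx_j^2$ with $v_j>0$. By symmetry the positive $x_1$-axis is a ray, with the same $\theta=\theta_\lambda(r)$. On it, $J_\lambda=Ch'(\theta)\prod_{j\ge2}y_j$, where the transversal variations satisfy
$$(\theta y_j')'=v_j\theta'y_j/r$$
for large $r$. The function $u=ry_j'/y_j$ is positive because $N>0$, and it solves
$$ru'=u-u^2+(v_j-u)\frac{r\theta'}\theta,\qquad\frac{r\theta'}{\theta}\sim\frac1{2\log r}.$$
Thus $u=1+O(1/\log r)$, and integrating the equation against $dr/r$ gives $y_j\asymp r\theta^{v_j-1}$. On this axis, (4.1) is therefore multiplied by
$$(\log|x|)^{-\frac14\sum_{j\ge2}(v_j-1)}.$$
The prefactor depends on the shape of the potential around the geodesic, as well as on its values along it.

**Example 4.4 (Exponential jumps).** The variance gamma process, $\psi(\xi)=\log(1+|\xi|^2)$, is excluded in [10]. It has $\kappa=0$, so (1.1) holds whenever $V(x)\asymp|x|^p$, $p>0$.

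All three regimes occur for
$$\psi(\xi)=c|\xi|^2+1-(1+|\xi|^2)^{-\kappa},\qquad c,\kappa>0,$$
whose Lévy density is $G_\kappa$. For $V(x)=v|x|^\kappa$, equation (2.5) reads $\Gamma(a)/\Gamma(a+\kappa)=2^\kappa v$. In particular, for $\kappa=1$,
$$\varphi_0(x)\asymp e^{-|x|}\,|x|^{\frac1{2v}-\frac{d+1}2}.$$

For $\nu(z)\asymp e^{-|z|}$ and $V(x)=|x|^p$, the bound $\varphi_0\le C\nu/V$ is stated for all $p>1$ in Example 1.2 of the arXiv version of [6]. The argument there uses the direct jump property, which this kernel lacks. Here $\kappa=(d+1)/2$, so Theorem 2.3 confirms the bound for $p>(d+1)/2$. It also shows that the bound fails for rotationally invariant processes with tail $e^{-|z|}$ when $1<p\le(d+1)/2$.

**Example 4.5 (Failure of domination).** For $c>0$, the Gaussian exponent of Example 4.3 and the Bessel exponent of Example 4.4 satisfy the hypotheses on the process in Corollary 2.2, in every dimension. Let $V(x)=|x|^p$.

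For Gaussian jumps, $h'(\theta_{\lambda_0}(r))\asymp r^p\sqrt{\log r}$. The ground state thus dominates all eigenfunctions exactly when $p>1$.

For the Lévy density $G_\kappa$ and $p<\kappa$, we have $h'(\theta_{\lambda_0}(r))\asymp r^{p+p/\kappa}$. For $p\ge\kappa$, domination follows from Theorem 2.3(1)–(2). Hence it holds exactly when $p>\kappa/(\kappa+1)$.

The domination in [10, Corollary 2.1] therefore does not extend to all jump processes. With light tails and a slowly growing potential, an excited state can decay more slowly than the ground state, as it does for the harmonic oscillator.
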